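\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\DT}{\mathcal{D}_T}
\newcommand{\CT}{\mathcal{C}_T}
\newcommand{\DL}{\mathcal{D}_L}
\newcommand{\CL}{\mathcal{C}_L}
\newcommand{\IL}{\mathcal{I}_L}
\newcommand{\KL}{\mathcal{K}_L}
\newcommand{\QL}{\mathcal{Q}_L}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
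\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}
\title[Localization $C^*$-algebras with supports]{Localization $C^*$-algebras with supports and duality for equivariant $KK$- and $E$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dadarlat, Willett and Wu identified $KK$-theory with the $K$-theory of a localization algebra. By adding a support condition, we extend their theorem to $E$-theory, and we prove both dualities equivariantly for all second countable locally compact groups. As a consequence, equivariant $E$-theory embeds as a full subcategory of equivariant $KK$-theory.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a unital $C^*$-algebra $A$ acts unitally on a Hilbert space $H$, and let $J$ be an ideal of $A$. Consider a continuous path $(q_t)_{t\geq0}$ of finite rank projections such that
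\[
\|[q_t,a]\|\to0\quad(a\in A),\qquad \|jq_t\|\to0\quad(j\in J).
\]
If $a$ is a self-adjoint lift of a projection in $A/J$, then $q_taq_t$ is close to a finite rank projection for large $t$. Taking its rank leads to a homomorphism $K_0(A/J)\to\mathbb Z$. The path thus behaves like a $K$-homology class of $A/J$, although $A/J$ need not act on $H$ and the map $A\to A/J$ need not have a completely positive section. Extensions without such sections are what separate the $E$-theory of Connes and Higson \cite{CH} from $KK$-theory. One may therefore hope that paths of this kind describe the $E$-theory of $A/J$, provided that $A$ is free enough.

The case $J=0$ goes back to Yu \cite{Yu} and to Qiao and Roe \cite{QR}, who treated commutative $A$. Dadarlat, Willett and Wu \cite{DWW} then constructed isomorphisms $KK_i(A,B)\cong K_i(\CL(\pi))$ for all separable $A$ and $B$, where $\CL(\pi)$ is the localization algebra of an absorbing representation. Willett and Yu \cite{WY} showed that uniform continuity may be dropped from the definition of this algebra, and used it to develop controlled $KK$-theory. Equivariant versions are known when $A$ is the algebra of functions on a proper space: see Nishikawa \cite{Nishikawa} for locally compact groups and Guo \cite{Guo} for groupoids. For general $A$ there is an equivariant Paschke duality, due to Thomsen \cite{Thomsen:dual} and generalized by Szab\'o \cite{Szabo}. All these results compute $KK$-groups. A map $K_i(\CL(\pi))\to E_i(A,B)$ is constructed in \cite{DWW}, but it is the comparison map from $KK$ to $E$, which is not always bijective by the examples of Skandalis \cite{Skandalis}.

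In this paper we show that localization algebras also compute $E$-theory, with no suspension and no shift of degree. This holds for all separable $C^*$-algebras, and equivariantly for all second countable locally compact groups.

Here are the precise statements. Let $G$ be such a group, let $A$ and $B$ be separable $G$-$C^*$-algebras, and let $J\subset A$ be an invariant ideal. Let $\pi\colon A\to L(\E)$ be an equivariant representation on a $G$-Hilbert $B$-module, and put $T=[0,\infty)$. We define $\CL(\pi;J)$ to consist of the bounded, uniformly continuous, $G$-continuous functions $f\colon T\to L(\E)$ such that $\pi(a)f$ has compact values and
\[
[f,\pi(a)],\quad \pi(a)(g(f)-f),\quad \pi(j)f\quad\text{belong to }C_0(T,K(\E))
\]
for all $a\in A$, $g\in G$ and $j\in J$. This is an ideal of $\CL(\pi):=\CL(\pi;0)$, which for trivial $G$ is the algebra of \cite{DWW}.

Recall that $A$ is \emph{projective} if every equivariant $*$-homomorphism from $A$ to a quotient of a $G$-$C^*$-algebra has an equivariant $*$-homomorphic lift. It has the \emph{lifting property} if every completely positive contraction from $A$ to a quotient of a $C^*$-algebra has a completely positive contractive lift.

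\begin{theorem}\label{thm:main}
Let $G$, $A$, $B$, $J$ be as above, and let $\pi$ be absorbing (Definition~\ref{def:abs}). Indices are taken modulo $2$.
\begin{enumerate}[(a)]
\item There are isomorphisms $\alpha\colon KK^G_i(A,B)\to K_i(\CL(\pi))$ and a six-term exact sequence
\[
\cdots\to K_i(\CL(\pi;J))\to KK^G_i(A,B)\to KK^G_i(J,B)\to\cdots,
\]
all natural in $B$. No semisplitting is assumed.
\item There are homomorphisms
\[
\beta\colon K_i(\CL(\pi;J))\to E^G_i(A/J,B),
\]
natural in $B$. For $J=0$, the composition $\beta\circ\alpha$ is the comparison map. For a fixed pair $(A,J)$, the maps $\beta$ are all bijective if and only if $K_*(\CL(\pi;J))$ is half-exact as a functor of $B$.
\item The maps $\beta$ are isomorphisms in each of the following cases:
\begin{enumerate}[(i)]
\item $G$ is trivial and $A$ has the lifting property;
\item $G$ is amenable and $A$ is projective;
\item $A$ is projective and $A/J\cong D\otimes K(L^2(G))$ for some $G$-$C^*$-algebra $D$.
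\end{enumerate}
\item There is a separable projective $G$-$C^*$-algebra $P_G$ of which every separable $G$-$C^*$-algebra is a quotient.
\end{enumerate}
\end{theorem}

For trivial $G$, the isomorphism $\alpha$ is the main theorem of \cite{DWW}; see Remark~\ref{rem:unital} for the conventions on units. Its equivariant form is to be expected from \cite{DWW} and \cite{Thomsen:dual}, and the main new point is the description of $E$-theory. Take $A=P_G$ and, for a separable $G$-$C^*$-algebra $D$, let $J_D$ be the kernel of a surjection $P_G\to D\otimes K(L^2(G))$. We obtain
\begin{equation}\label{eq:E}
E^G_i(D,B)\cong K_i(\CL(\pi;J_D))\cong KK^G_{i+1}(J_D,B).
\end{equation}
So for fixed $B$, all the groups $E^G_i(D,B)$ are $K$-groups of ideals in a single localization algebra. It also follows that the functor $KK^G\to E^G$ has a fully faithful left adjoint (Corollary~\ref{cor:adjoint}). Manuilov and Thomsen \cite{MT} earlier expressed non-equivariant $E$-theory through $KK$-theory, by putting a non-separable corona algebra in the second variable. In \eqref{eq:E}, the algebra $J_D$ is separable and $B$ is unchanged.

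For a concrete example, let $\Gamma=\langle \mathcal S\mid \mathcal R\rangle$ be a countable presentation of a group, and let $\pi$ be an ample representation of the full $C^*$-algebra of the free group on $\mathcal S$. That algebra has the lifting property \cite{Kirchberg}. Hence $E_i(C^*(\Gamma),\mathbb C)$ is the $K_i$-group of
\[
\{f\in C_u(T,K(H)):\ [f_t,\pi(s)]\to0,\ (\pi(r)-1)f_t\to0\ \ (s\in \mathcal S,\ r\in \mathcal R)\}.
\]

The ideal $\CL(\pi;J)$ is a localized analogue of the relative dual algebra of Higson and Roe \cite[Chapter 5]{HR}. The use of free presentations in bivariant $K$-theory goes back to Cuntz \cite{Cuntz}. Part (d) is known for discrete groups \cite{PST,BEW}, and the locally compact case is left as a question in \cite[Section 5]{BEW}.

Section~\ref{sec:abs} treats absorbing representations, and Section~\ref{sec:dual} introduces the algebras we need. Section~\ref{sec:coeff} studies their $K$-theory as a functor of $B$. Part (a) of the theorem is proved in Section~\ref{sec:KK}, part (b) in Section~\ref{sec:inv}, and parts (c) and (d) in Section~\ref{sec:proj}.

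\section{Absorbing representations}\label{sec:abs}

Fix a second countable locally compact group $G$ with left Haar measure, and compact sets $G_1\subset G_2\subset\cdots$ whose interiors cover $G$. A \emph{$G$-algebra} is a separable $C^*$-algebra with a continuous $G$-action. Ideals in $G$-algebras are invariant, and $*$-homomorphisms between them are equivariant. Tensor products of $C^*$-algebras are maximal.

A \emph{module} over a $G$-algebra $B$ is a countably generated Hilbert $B$-module with a compatible continuous $G$-action. A \emph{representation} of $A$ over $B$ is an equivariant $*$-homomorphism $\sigma\colon A\to L(\E_\sigma)$, possibly degenerate, where $\E_\sigma$ is a module over $B$. Its infinite amplification is $\sigma^\infty$.

For $V=L(\E,\E')$ or $V=K(\E,\E')$, we write $C_u(T,V)$ for the space of bounded uniformly continuous functions $f\colon T\to V$ that are also \emph{$G$-continuous}, meaning that $g\mapsto g(f)$ is continuous in the supremum norm. We write
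\[
f\sim f'\quad\text{if}\quad f-f'\in C_0(T,K(\E,\E')).
\]
A bounded continuous function $f$ with compact values is $G$-continuous as soon as $\|g(f_t)-f_t\|\to0$ uniformly on compact subsets of $G$.

\begin{lemma}[Kasparov, {\cite[Lemma 1.4]{Kas88}}]\label{lem:kas}
Let $I$ be a $G$-algebra and let $Y\subset M(I)$ be separable. There is an increasing approximate unit $(u_n)$ of positive contractions in $I$ such that $\|[u_n,y]\|\to0$ for $y\in Y$, and $\|g(u_n)-u_n\|\to0$ uniformly on compact subsets of $G$.
\end{lemma}

We call such an approximate unit \emph{quasicentral} for $Y$. The term always includes the asymptotic invariance.

\begin{definition}\label{def:abs}
Let $\sigma,\pi$ be representations of $A$ over $B$. We write $\sigma\preccurlyeq\pi$ if there is a $G$-continuous isometry $w\in L(\E_\sigma,\E_\pi)$ such that $w\sigma(a)-\pi(a)w$ and $g(w)-w$ are compact for all $a\in A$, $g\in G$. We call $\pi$ \emph{absorbing} if $\sigma\preccurlyeq\pi$ for every $\sigma$.

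A \emph{covering isometry} from $\sigma$ to $\pi$ is an isometry $v\in C_u(T,L(\E_\sigma,\E_\pi))$ with $v\sigma(a)\sim\pi(a)v$ and $g(v)\sim v$ for all $a\in A$, $g\in G$.
\end{definition}

The relation $\preccurlyeq$ is transitive. The existence of absorbing representations is due to Thomsen \cite{Thomsen:abs,Thomsen:dual}; see also Gabe and Szab\'o \cite{GS}. We include the argument, which descends from \cite{Voiculescu,Kas80}, because we also need to restrict to ideals.

Let $A^+$ be $A$ with a new unit adjoined, and extend representations unitally to $A^+$. A \emph{coefficient} of $\sigma$ is a function
\[
A^+\times G\to M_m(B),\qquad (a,g)\mapsto\big(\langle\xi_k,\sigma(a)g\xi_l\rangle\big)_{k,l},
\]
where $\xi_1,\dots,\xi_m\in\E_\sigma$. We say that $\sigma$ is \emph{weakly contained} in $\rho$ if its coefficients can be approximated by those of $\rho$, uniformly on compact sets.

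\begin{lemma}\label{lem:voi}
If $\sigma$ is weakly contained in $\rho$, then $\sigma\preccurlyeq\rho^\infty$.
\end{lemma}

\begin{proof}
Let $d\in K(\E_\sigma)$. We first claim that $(a,g)\mapsto d^*\sigma(a)g(d)$ can be approximated, uniformly on compact sets, by functions $(a,g)\mapsto w^*\rho(a)g(w)$ with $w\in K(\E_\sigma,\E_\rho)$. We may assume that $d=\sum_k\theta_{\xi_k,\eta_k}$ has finite rank. Then
\[
d^*\sigma(a)g(d)=\sum_{k,l}\theta_{\eta_k\langle\xi_k,\sigma(a)g\xi_l\rangle,\;g\eta_l},
\]
and we take $w=\sum_k\theta_{\xi'_k,\eta_k}$, where the $\xi'_k\in\E_\rho$ give a nearby coefficient.

Expanding $y^*y$ for $y=\rho(a)w-w\sigma(a)$ and for $y=g(w)-w$, we see that the norms of these two operators then approximate $\|[\sigma(a),d]\|$ and $\|g(d)-d\|$ respectively, uniformly on compact sets.

Fix a compact set $X\subset A$ with dense span. Let $(u_n)_{n\ge1}$ be an approximate unit of $K(\E_\sigma)$ that is quasicentral for $\sigma(A)$. Put $u_0=0$ and $d_n=(u_n-u_{n-1})^{1/2}$. After passing to a subsequence of $(u_n)$, we have $\|[\sigma(a),d_n]\|<2^{-n}$ and $\|g(d_n)-d_n\|<2^{-n}$ for $a\in X$, $g\in G_n$. So there are $w_n\in K(\E_\sigma,\E_\rho)$ with
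\[
\|w_n^*w_n-d_n^2\|<2^{-n-1},\quad \|\rho(a)w_n-w_n\sigma(a)\|<2^{-n},\quad \|g(w_n)-w_n\|<2^{-n}
\]
for $a\in X$, $g\in G_n$. The series $\sum w_n^*w_n$ converges strictly to $1+k$, with $k$ compact and $\|k\|\le1/2$. Hence the column $w=(w_n)$ lies in $L(\E_\sigma,\E_\rho^\infty)$. By the estimates, $\rho^\infty(a)w-w\sigma(a)$ is compact, and $g\mapsto g(w)-w$ is a continuous map into the compact operators. The isometry $w(1+k)^{-1/2}$ is a compact perturbation of $w$, so it has the same properties.
\end{proof}

\begin{theorem}\label{thm:abs}
For all $G$-algebras $A$ and $B$ there is an absorbing representation of $A$ over $B$. If $\pi$ is absorbing, then $\pi|_J$ is absorbing for every ideal $J\subset A$, and every representation admits a covering isometry to $\pi$.
\end{theorem}

\begin{proof}
Fix a dense sequence in $A^+$ that contains $1$. Evaluation along it embeds the set of all $M_m(B)$-valued coefficients, of all representations, in the separable metrizable space $C(G,M_m(B))^{\mathbb N}$. A sequence of coefficients that converges there is bounded at $(1,1_G)$, and hence uniformly Lipschitz in $a$. It therefore converges uniformly on compact subsets of $A^+\times G$. For each $m$, choose a countable dense set of coefficients and representations realizing them. Let $\rho$ be the direct sum of all these representations. Then $\rho^\infty$ is absorbing by Lemma~\ref{lem:voi}.

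Next let $\sigma$ be a representation of $J$ on $\E$. Its restriction to $\overline{\sigma(J)\E}$ is nondegenerate, so it extends to a representation $\sigma_0$ of $A$. Put $\rho=\sigma_0\oplus0$ on $\overline{\sigma(J)\E}\oplus\E$, and let $(e_n)$ be a quasicentral approximate unit of $J$. As $n\to\infty$, the coefficients of $\rho|_J$ at the vectors
\[
\sigma(e_n^{1/2})\xi_k\oplus\sigma((1-e_n)^{1/2})\xi_k
\]
converge to the coefficient of $\sigma$ at the $\xi_k$. Thus $\sigma\preccurlyeq\rho^\infty|_J\preccurlyeq\pi|_J$.

Finally, let $\sigma$ be a representation of $A$, and let $w$ implement $\sigma^\infty\preccurlyeq\pi$. Let $s_n\colon\E_\sigma\to\E_\sigma^\infty$, $n\geq0$, be the coordinate inclusions, and put $s_{n+r}=(1-r)^{1/2}s_n+r^{1/2}s_{n+1}$ for $0\le r\le1$. Then $\|ks_t\|\to0$ for every compact operator $k$ on $\E_\sigma^\infty$, so $v_t=ws_t$ is a covering isometry.
\end{proof}

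In particular, we will not need to assume that $\pi$ is an infinite amplification, as is done in \cite{WY} to repair the proof of \cite[Theorem 2.6]{DWW}.

\section{Dual algebras with supports}\label{sec:dual}

Let $\sigma$ be a representation of $A$ on a module $\E$ over $B$, and let $J\subset A$ be an ideal. The conditions below are imposed for all $a\in A$, $g\in G$ and $j\in J$.

\begin{definition}
Put
\begin{align*}
\DL(\sigma)&=\{f\in C_u(T,L(\E)):\ [f,\sigma(a)]\sim0,\ \sigma(a)(g(f)-f)\sim0\},\\
\CL(\sigma;J)&=\{f\in\DL(\sigma):\ \sigma(a)f\in C_u(T,K(\E)),\ \sigma(j)f\sim0\}.
\end{align*}
We call $\CL(\sigma;J)$ the \emph{localization algebra supported on $A/J$}, and we abbreviate $\CL(\sigma;0)$ to $\CL(\sigma)$.
\end{definition}

It is convenient to divide out the functions that are negligible against $A$, and to have a version with compact values. We set
\begin{gather*}
\IL(\sigma)=\CL(\sigma;A),\qquad \QL(\sigma;J)=\CL(\sigma;J)/\IL(\sigma),\\
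\KL(\sigma;J)=\{f\in C_u(T,K(\E)):\ [f,\sigma(a)]\sim0,\ g(f)\sim f,\ \sigma(j)f\sim0\}.
\end{gather*}

We also use equivariant forms of the auxiliary algebras of \cite{DWW}. The algebra $\D(\sigma)$ consists of the $G$-continuous $b\in L(\E)$ for which $[b,\sigma(a)]$ and $\sigma(a)(g(b)-b)$ are compact. Its ideal $\C(\sigma)$ is defined by the further condition that $\sigma(a)b$ be compact. The algebras $\DT(\sigma)$ and $\CT(\sigma)$ consist of the $f\in C_u(T,L(\E))$ with values in $\D(\sigma)$ and $\C(\sigma)$ respectively. Their ideals $\DT^0(\sigma)$ and $\CT^0(\sigma)$ are defined by $f_0=0$.

Let $\X$ stand for any of these constructions, or for one of the quotients $\D/\C$, $\DT/\CT$, $\DL/\CL$.

\begin{lemma}\label{lem:cover}
A covering isometry $v$ from $\sigma$ to $\pi$ induces a $*$-homomorphism $\Ad_v\colon\X(\sigma)\to\X(\pi)$, where $v_0$ is used for $\D$, $\C$ and $\D/\C$. The induced map on $K$-theory does not depend on $v$.
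\end{lemma}

\begin{proof}
The first assertion follows from $\pi(a)vfv^*\sim v\sigma(a)fv^*$, its analogue on the right, and $g(vfv^*)\sim vg(f)v^*$. If $v'$ is a second covering isometry, then
\[
\begin{pmatrix}1-vv^*&vv'^*\\ v'v^*&1-v'v'^*\end{pmatrix}
\]
gives a unitary multiplier of $M_2(\X(\pi))$. It conjugates $\Ad_v\oplus\,0$ to $0\oplus\Ad_{v'}$.
\end{proof}

By Theorem~\ref{thm:abs}, the groups $K_*(\X(\pi))$ for absorbing $\pi$ are therefore canonically identified with one another. For any $\sigma$, an element $z\in K_*(\X(\sigma))$ has a canonical image $\cl{z}$ in this common group. If $\pi$ is absorbing, then so is $\sigma\oplus\pi$. Hence
\begin{equation}\label{eq:zero}
\cl{z}=0\iff z\text{ maps to }0\text{ in }K_*(\X(\sigma\oplus\pi)).
\end{equation}

\begin{remark}\label{rem:descend}
Suppose we are given homomorphisms from the groups $K_i(\X(\sigma))$ to a fixed group, compatible with unitary equivalences and with inclusions of direct summands. Then the image of $z$ depends only on $\cl z$. Indeed, by Lemma~\ref{lem:cover}, $z$ and $(\Ad_v)_*z\in K_i(\X(\pi))$ have the same image in $K_i(\X(\sigma\oplus\pi))$.
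\end{remark}

The next two lemmas adapt the Eilenberg swindles of \cite{QR,DWW} and the cut-off of \cite[Lemma 4.1]{DWW}.

\begin{lemma}\label{lem:swindle}
If $\pi$ is absorbing, then $\DL(\pi)$, $\IL(\pi)$, $\DT^0(\pi)$ and $\CT^0(\pi)$ have trivial $K$-theory. In particular, $K_*(\CL(\pi;J))\cong K_*(\QL(\pi;J))$.
\end{lemma}

\begin{proof}
Let $0\le s\le1$. For $\X=\DL$ or $\IL$, put $\Sigma_s(f)_t=\diag(f_{t+s+n})_{n\ge0}$. This formula preserves uniform continuity and $G$-continuity, and it maps $C_0(T,K(\E_\pi))$ into $C_0(T,K(\E_\pi^\infty))$. For $\X=\DT^0$ or $\CT^0$, extend $f$ by zero to $t<0$ and put $\Sigma_s(f)_t=\diag(f_{t-s-n})_{n\ge0}$. Here only finitely many entries are nonzero for each $t$.

In each case we get $*$-homomorphisms $\Sigma_s\colon\X(\pi)\to\X(\pi^\infty)$, which form a homotopy by uniform continuity. The map $\Sigma_0$ is the orthogonal sum of the first corner inclusion $\iota$ and the conjugate of $\Sigma_1$ by the unilateral shift. So $\iota_*=0$ by Lemma~\ref{lem:cover}. But $\iota_*$ is bijective, because $\pi$ and $\pi^\infty$ are absorbing.
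\end{proof}

\begin{lemma}\label{lem:cut}
Let $I\subset B$ be an ideal and let $Y\subset C_u(T,L(\E))$ be separable. There is a positive contraction $x\in C_u(T,K(\E I))$ such that, for $g\in G$ and $d\in Y$,
\[
g(x)\sim x,\qquad [x,d]\sim0,\qquad \|(1-x_t)d_t\|-\dist(d_t,K(\E I))\to0.
\]
\end{lemma}

\begin{proof}
Let $(d^{(k)})$ be dense in $Y$. The sets $Y_n=\{d^{(k)}_t:k\le n,\ t\le n+1\}$ are compact. Take an approximate unit $(u_n)$ of the ideal $K(\E I)\subset L(\E)$ that is quasicentral for $\bigcup Y_n$. After passing to a subsequence, we have
\[
\|[u_n,y]\|<1/n,\qquad \|(1-u_n)y\|<\dist(y,K(\E I))+1/n\qquad(y\in Y_n).
\]
Put $x_0=0$ and $x_n=u_n$, and interpolate linearly.
\end{proof}

Cutting down instead by an approximate unit of an ideal in $A$ gives an excision statement.

\begin{lemma}\label{lem:exc}
For ideals $J\subset J'\subset A$, the inclusion $\KL(\sigma;J)\subset\CL(\sigma|_{J'};J)$ induces an isomorphism
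\[
\KL(\sigma;J)/\KL(\sigma;J')\cong\QL(\sigma|_{J'};J).
\]
In particular, $\QL(\sigma;J)\cong\KL(\sigma;J)/\KL(\sigma;A)$.
\end{lemma}

\begin{proof}
Injectivity is immediate from the definitions. For surjectivity, let $f\in\CL(\sigma|_{J'};J)$. We omit $\sigma$ from the notation. If $e\in J'$ and $a\in A$, then $efa\sim fea\sim eaf$, so $e[f,a]\sim0$.

Let $(e_s)_{s\in T}$ be the linear interpolation of an approximate unit of $J'$ that is quasicentral for $A$. Let $X\subset A$ be compact with dense span. For each $n\geq1$, the functions
\[
e_s[f,a],\quad e_s(g(f)-f)\qquad(s\le n+1,\ a\in X,\ g\in G_n)
\]
form a compact subset of $C_0(T,K(\E))$. Put $t_0=0$, and choose $t_n\ge t_{n-1}+1$ so that they all have norm less than $1/n$ on $[t_n,\infty)$. Let $r$ be the piecewise linear function with $r(t_n)=n$, and set $e'_t=e_{r(t)}$ and $f'=e'f$.

The function $f'$ is uniformly continuous with compact values. Moreover,
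\begin{align*}
[f',a]&=e'[f,a]+[e',a]f,\\
jf'&=[j,e']f+e'jf,\\
g(f')-f'&=(g(e')-e')g(f)+e'(g(f)-f)
\end{align*}
all vanish at infinity, the last uniformly on compact subsets of $G$. Thus $f'\in\KL(\sigma;J)$. For $b\in J'$ we have $b(f-f')=(b-be')f\sim0$, so $f-f'\in\IL(\sigma|_{J'})$.
\end{proof}

\begin{remark}\label{rem:unital}
For unital $A$, the representations used in \cite{DWW} are unital and absorb only unital representations. All our results hold for such a $\pi$ too. Indeed, let $0$ denote the zero representation on the module of some absorbing representation. Every representation is the sum of a unital one and a zero one, so $\pi\oplus0$ is absorbing. The corner inclusion gives $\QL(\pi;J)\cong\QL(\pi\oplus0;J)$, and $\IL(\pi)=C_0(T,K(\E_\pi))$ is contractible. Hence $\CL(\pi;J)\to\CL(\pi\oplus0;J)$ is an isomorphism on $K$-theory. By Voiculescu's theorem \cite{Voiculescu}, this covers ample representations on Hilbert space when $G$ is trivial.
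\end{remark}

\section{Change of coefficients}\label{sec:coeff}

Fix $A$ and $J$. For a $G$-algebra $B$, put
\[
F_i(B)=K_i(\CL(\pi;J))=K_i(\QL(\pi;J)),
\]
where $\pi$ is an absorbing representation over $B$.

Let $\mathcal M$ be a module over $B'$ with a $*$-homomorphism $B\to K(\mathcal M)$. A representation $\sigma$ over $B$ has a \emph{pushforward} $\sigma\otimes1$ on $\E_\sigma\otimes_B\mathcal M$. The map $b\mapsto b\otimes1$ preserves compactness. It therefore gives $*$-homomorphisms $\X(\sigma)\to\X(\sigma\otimes1)$ and preserves covering isometries, so we get a map $\mathcal M_*\colon F_i(B)\to F_i(B')$. Taking $\mathcal M=B'$ makes $F_i$ a functor on $G$-algebras. The same applies to the $K$-theory of every construction $\X$.

We also have to deal with submodules that are not complemented. Let $\E'\subset\E_\sigma$ be a closed submodule invariant under $G$ and $\sigma(A)$, and let $\sigma'$ be the restriction of $\sigma$ to it. Since $K(\E')\subset K(\E_\sigma)$, we have $\KL(\sigma';J)\subset\KL(\sigma;J)$. Lemma~\ref{lem:exc} then gives a map $\iota\colon\QL(\sigma';J)\to\QL(\sigma;J)$.

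\begin{lemma}\label{lem:sub}
We have $\cl{\iota_*z}=\cl z$ for all $z\in K_*(\QL(\sigma';J))$.
\end{lemma}

\begin{proof}
The two corner inclusions $\QL(\sigma';J)\to\QL(\sigma'\oplus\sigma';J)$ agree on $K$-theory. Composing with the map to $\QL(\sigma'\oplus\sigma;J)$ shows that $z$ and $\iota_*z$ have the same image there.
\end{proof}

Let $I\subset B$ be an ideal. For a representation $\sigma$ on a module $\E$ over $B$, write $\sigma_I$ for its restriction to $\E I$, and $\dot\sigma$ for its pushforward to $B/I$, which acts on $\dot\E=\E/\E I$.

\begin{lemma}\label{lem:exact}
The sequence
\[
0\to\QL(\sigma_I;J)\to\QL(\sigma;J)\to\QL(\dot\sigma;J)\to0
\]
is exact. If $z\in K_i(\QL(\sigma;J))$ maps to zero in $K_i(\QL(\dot\sigma;J))$, then $\cl z$ lies in the image of $F_i(I)\to F_i(B)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exc} and the nine lemma, it suffices to prove exactness with $\KL(\,\cdot\,;J)$ in place of $\QL(\,\cdot\,;J)$, for all $J$ including $J=A$. Since $K(\E)/K(\E I)=K(\dot\E)$, only surjectivity needs an argument.

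Let $\dot f\in\KL(\dot\sigma;J)$. Lift its values on a fine uniform grid, with a common norm bound, and interpolate linearly. Then average the $G$-translates of the result against a probability density in $C_c(G)$ with small support. This gives elements of $C_u(T,K(\E))$ whose images are arbitrarily close to $\dot f$. Since $*$-homomorphisms have closed range, $\dot f$ has a lift $f\in C_u(T,K(\E))$.

Each of the functions $d=[f,\sigma(a)]$, $g(f)-f$, $\sigma(j)f$ satisfies $\dist(d_t,K(\E I))\to0$. Apply Lemma~\ref{lem:cut} to these functions together with $\sigma(A)$. Then $(1-x)d\sim0$ for all such $d$, so $(1-x)f$ is a lift of $\dot f$ in $\KL(\sigma;J)$.

The last assertion follows from exactness and Lemma~\ref{lem:sub}.
\end{proof}

We will use two general theorems.
\begin{itemize}
\item (Higson \cite[Theorem 3.2.2]{Higson:stable}.) A stable, split exact functor from $C^*$-algebras to abelian groups is homotopy invariant. This also applies to functors on separable algebras, which can be extended by taking colimits over separable subalgebras.
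\item (Thomsen \cite{Thomsen:univ}, Meyer \cite[Section 6]{Meyer}.) A homotopy invariant, split exact functor from $G$-algebras to an additive category that inverts inclusions of full invariant corners factors uniquely through $KK^G$. Every morphism of $KK^G$ is a composite of $*$-homomorphisms and inverses of $KK^G$-invertible $*$-homomorphisms.
\end{itemize}
By the last statement, a transformation between functors on $KK^G$ is natural once it is natural for $*$-homomorphisms.

For a module $\E$ over $B$, let $\iota_\E$ and $\iota_B$ be the corner inclusions of $K(\E)$ and $B$ in $K(\E\oplus B)$. Put $[\E]=[\iota_B]^{-1}\circ[\iota_\E]\in KK^G(K(\E),B)$.

\begin{proposition}\label{prop:KKfunctor}
The functors $F_i$ factor through $KK^G$, and $[\E]$ acts as the pushforward $\E_*$.
\end{proposition}

\begin{proof}
Pushforward along an equivariant imprimitivity bimodule is inverted by pushforward along its conjugate. For a full corner $B\subset B'$, the map $F_i(B)\to F_i(B')$ is the pushforward along $\overline{BB'}$, so it is bijective.

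Let $\pi$ be absorbing over $B$, and let $I\subset B$ be an ideal. A module $\E$ over $I$ is also a module over $B$. Adjointable maps $\E\to\E_\pi$ have range in $\E_\pi I$, and $K(\E,\E_\pi)=K(\E,\E_\pi I)$. Hence $\pi_I$ is absorbing over $I$. If $B\to B/I$ splits, then every representation over $B/I$ is a pushforward from $B$, so $\dot\pi$ is absorbing too. By Lemmas~\ref{lem:sub} and~\ref{lem:exact}, the maps $F_*(I)\to F_*(B)\to F_*(B/I)$ then fit into a six-term exact sequence. The second map is split surjective in both degrees, so $F_i$ is split exact.

Higson's theorem, applied to $C\mapsto F_i(B\otimes C)$ with trivial action on $C$, shows that the evaluations $B\otimes C[0,1]\to B$ all induce the same map. Thus $F_i$ is homotopy invariant, and it factors through $KK^G$. The last assertion follows from $(\E\oplus B)_*(\iota_B)_*=\id$ and $(\E\oplus B)_*(\iota_\E)_*=\E_*$.
\end{proof}

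\section{A duality isomorphism}\label{sec:KK}

As in \cite{DWW}, we first compare the localization algebra with the Paschke dual.

\begin{proposition}\label{prop:compare}
If $\pi$ is absorbing, both maps in
\begin{equation}\label{eq:zig}
K_{i+1}(\D(\pi)/\C(\pi))\xleftarrow{(\ev_0)_*}K_{i+1}(\DL(\pi)/\CL(\pi))\xrightarrow{\ \partial\ }K_i(\CL(\pi))
\end{equation}
are isomorphisms, natural in $B$.
\end{proposition}

\begin{proof}
The maps are defined for every representation, and they commute with covering isometries and pushforwards. This gives naturality. By Lemma~\ref{lem:swindle}, $\partial$ is bijective and $\ev_0\colon\DT(\pi)/\CT(\pi)\to\D(\pi)/\C(\pi)$ is an isomorphism on $K$-theory. Since $\DL(\pi)\cap\CT(\pi)=\CL(\pi)$, it remains to show that $\DT(\pi)=\DL(\pi)+\CT(\pi)$.

Given $f\in\DT(\pi)$, apply Lemma~\ref{lem:cut} with $I=B$ to $\pi(A)$ and to the functions $[f,\pi(a)]$ and $\pi(a)(g(f)-f)$, which have compact values. Then $xf\in\CT(\pi)$, and $f'=(1-x)f$ satisfies
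\begin{gather*}
[f',\pi(a)]\sim(1-x)[f,\pi(a)]\sim0,\\
\pi(a)(g(f')-f')\sim(1-x)\pi(a)(g(f)-f)\sim0.
\end{gather*}
So $f'\in\DL(\pi)$.
\end{proof}

By Proposition~\ref{prop:KKfunctor}, the left-hand group in \eqref{eq:zig} is homotopy invariant in $B$. This gives a short proof of the form of equivariant Paschke duality that we need; compare \cite{Thomsen:dual,Szabo}.

Recall from \cite{Kas88} that $KK_i^G(A,B)$ consists of homotopy classes of cycles. An odd cycle is a pair $(\sigma,e)$, where $e\in\D(\sigma)$ is a projection modulo $\C(\sigma)$. An even cycle is a triple $(\sigma_0,\sigma_1,u)$, where $u\in L(\E_{\sigma_0},\E_{\sigma_1})$ is $G$-continuous and the operators
\[
u\sigma_0(a)-\sigma_1(a)u,\quad\sigma_1(a)(g(u)-u),\quad\sigma_0(a)(u^*u-1),\quad\sigma_1(a)(uu^*-1)
\]
are compact.

\begin{proposition}\label{prop:paschke}
For absorbing $\pi$ there are isomorphisms
\[
\mathrm{Pa}\colon KK_i^G(A,B)\to K_{i+1}(\D(\pi)/\C(\pi)),
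\]
natural in $B$.
\end{proposition}

\begin{proof}
For any $\sigma$, a projection or unitary in $M_n(\D(\sigma)/\C(\sigma))$ lifts to a cycle $(\sigma^n,e)$ or $(\sigma^n,\sigma^n,u)$. Paths lift to homotopies of cycles, and enlarging $n$ or $\sigma$ adds a degenerate cycle. By Remark~\ref{rem:descend}, we get a homomorphism $\mu\colon K_{i+1}(\D(\pi)/\C(\pi))\to KK^G_i(A,B)$ that sends $\cl{[e]}$ or $\cl{[u]}$ to the class of the corresponding cycle.

In the odd case, put $\mathrm{Pa}(\sigma,e)=\cl{[e]}$. This is additive and commutes with pushforwards, so it is constant on homotopy classes. It is clearly inverse to $\mu$.

In the even case, let $\hat\sigma=\bigoplus_{n\le0}\sigma_0\oplus\bigoplus_{n\ge1}\sigma_1$. Let $\hat u$ map the $n$-th summand to the $(n+1)$-st, by $u$ if $n=0$ and by the identity otherwise. Then $\hat u\in\D(\hat\sigma)$ is unitary modulo $\C(\hat\sigma)$, and we put $\mathrm{Pa}(\sigma_0,\sigma_1,u)=\cl{[\hat u]}$. Again this commutes with pushforwards, so it is well defined.

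The cycle $(\hat\sigma,\hat\sigma,\hat u)$ is the sum of $(\sigma_0,\sigma_1,u)$ and a degenerate cycle, whence $\mu\circ\mathrm{Pa}=\id$. If $\sigma_0=\sigma_1$, then $\hat u$ is the product of the bilateral shift and $\diag(\dots,1,u,1,\dots)$. The shift is connected to $1$ through unitaries in $L(\ell^2(\mathbb Z))\otimes1\subset\D(\hat\sigma)$. So $\cl{[\hat u]}=\cl{[u]}$, and $\mathrm{Pa}\circ\mu=\id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Put $\alpha=\partial\circ(\ev_0)_*^{-1}\circ\mathrm{Pa}$. By Lemma~\ref{lem:exc} for the ideals $0\subset J$, the sequence
\[
0\to\CL(\sigma;J)\to\CL(\sigma)\to\QL(\sigma|_J;0)\to0
\]
is exact for every $\sigma$. It is compatible with covering isometries and pushforwards. Take $\sigma=\pi$. Since $\pi|_J$ is absorbing, $\alpha$ and Lemma~\ref{lem:swindle} identify the $K$-theory of the last two terms with $KK_*^G(A,B)$ and $KK_*^G(J,B)$. The map between these groups is restriction, because $\mu$ and the maps in \eqref{eq:zig} commute with restriction to $J$.
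\end{proof}

\section{An inverse map}\label{sec:inv}

We use equivariant $E$-theory as developed in \cite{GHT}. An \emph{asymptotic morphism} from $B_1$ to $B_2$ is an equivariant $*$-homomorphism $\psi\colon B_1\to C_b(T,B_2)/C_0(T,B_2)$, where $C_b$ denotes bounded, continuous, $G$-continuous functions. Put $S=C_0(0,1)$ and $\mathbb K_G=K(L^2(G)\otimes\ell^2)$. For separable algebras, $E^G(B_1,B_2)$ consists of the homotopy classes of asymptotic morphisms from $S\otimes\mathbb K_G\otimes B_1$ to $S\otimes\mathbb K_G\otimes B_2$. These groups form an additive category with tensor products, and they are homotopy invariant, stable and half-exact in each variable. In particular, there is a comparison functor $\can\colon KK^G\to E^G$, which we often omit from the notation.

For $i=0,1$ we put $E_i^G(B_1,B_2)=E^G(S^i\otimes B_1,B_2)$, where $S^0=\mathbb C$. We make the same identification for $KK^G_1$ by means of the cone extension. Thus the identity of $S\otimes B_1$ corresponds to the odd cycle on the module $S\otimes B_1$ whose operator is the coordinate function $s$. We identify $K_i(C)$ with $KK(S^i,C)$ using the generators $b_0=[1]$ and $b_1=[e^{2\pi\sqrt{-1}s}]$ of $K_i(S^i)$.

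To an asymptotic morphism $\psi$ we attach the $G$-algebra
\[
Z_\psi=\{(b,k)\in B_1\oplus C_b(T,B_2):\psi(b)=[k]\},
\]
with surjections $q(b,k)=b$ and $\ev(b,k)=k_0$. The homotopy $(b,k)\mapsto(k_{rt})_{t\in T}$, $0\le r\le1$, shows that
\begin{equation}\label{eq:cyl}
[\psi]\circ[q]=[\ev]\quad\text{in }E^G(Z_\psi,B_2).
\end{equation}
The next lemma is the familiar universal property of $E$-theory \cite{Higson:frac,CH}. We recall the argument in the equivariant setting.

\begin{lemma}\label{lem:univ}
A half-exact additive functor $F$ from $KK^G$ to abelian groups factors through $E^G$. A transformation between functors on $E^G$ is natural once it is natural for $*$-homomorphisms.
\end{lemma}

\begin{proof}
The kernel $C_0(T,B_2)$ of $q$ is contractible. By the long exact sequence of a half-exact homotopy functor and Bott periodicity, $q$ is inverted by $F$ and is invertible in $E^G$. Put $F(\psi)=F(\ev)F(q)^{-1}$. This extends the action of $*$-homomorphisms. It respects composition with $*$-homomorphisms on either side, since these induce maps between the algebras $Z_\psi$. In particular, it depends only on the homotopy class of $\psi$.

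Fix an invertible $u\in KK^G(\mathbb C,S\otimes S\otimes\mathbb K_G)$, and write $u_B=u\otimes1_B$. Let $x\in E^G(B_1,B_2)$ be represented by $\psi$, and define
\[
F(x)=F(u_{B_2})^{-1}F(1_S\otimes\psi)F(u_{B_1}).
\]
Then $F(\id)=\id$, and $F([h]\circ x)=F(h)F(x)$ for every $*$-homomorphism $h$.

We also have $x=u_{B_2}^{-1}\circ[1_S\otimes\psi]\circ u_{B_1}$. By \eqref{eq:cyl}, $x$ is therefore a composite of $*$-homomorphisms and inverses of $*$-homomorphisms that are inverted both by $F$ and in $E^G$. Both assertions follow by induction on the length of such a composite.
\end{proof}

We return to the pair $(A,J)$ and write $\bar A=A/J$. The definition of $\beta$ follows \cite[Section 5]{DWW}. Let $C\subset\CL(\sigma;J)$ be a separable subalgebra, equipped with the trivial action. The defining conditions of $\CL(\sigma;J)$ ensure that
\[
\varphi\colon C\otimes\bar A\to C_u(T,K(\E_\sigma))/C_0(T,K(\E_\sigma)),\qquad f\otimes\bar a\mapsto[f\sigma(a)]
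\]
is a well-defined equivariant $*$-homomorphism. Given $z\in K_i(\CL(\sigma;J))$, choose such a $C$ and a preimage $z_0\in K_i(C)$ of $z$, and put
\[
\beta(z)=[\E_\sigma]\circ[\varphi]\circ(z_0\otimes1_{\bar A})\in E^G_i(\bar A,B).
\]
This is independent of the choices, by continuity of $K$-theory. It commutes with inclusions of direct summands and with pushforwards along $*$-homomorphisms. By Remark~\ref{rem:descend}, it defines a natural transformation $\beta\colon F_i\to E_i^G(\bar A,\,\cdot\,)$.

For any separable $C^*$-algebra $C$ with trivial action, regard $C\otimes\bar A$ as a module over itself. Let $\lambda_C$ be the representation $a\mapsto1\otimes\bar a$ on it. The constant functions $c\otimes1$ give a $*$-homomorphism $\kappa_C\colon C\to\CL(\lambda_C;J)$. Put
\[
\mathbf 1_i=\cl{(\kappa_{S^i})_*b_i}\in F_i(S^i\otimes\bar A).
\]
For this class $\varphi$ is the identity, so
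\begin{equation}\label{eq:unit}
\beta(\mathbf 1_i)=\id_{S^i\otimes\bar A}.
\end{equation}

\begin{lemma}\label{lem:const}
For $z_0\in K_i(C)$ we have $\cl{(\kappa_C)_*z_0}=(z_0\otimes1_{\bar A})_*\mathbf 1_i$.
\end{lemma}

\begin{proof}
Let $h\colon C\to C'$ be a $*$-homomorphism. The pushforward of $\lambda_C$ is the restriction of $\lambda_{C'}$ to the closed right ideal generated by the image of $C\otimes\bar A$. Let $(e_t)$ be a linearly interpolated quasicentral approximate unit of $\bar A$. Modulo $\IL$, both $\kappa_{C'}(h(c))$ and the pushforward of $\kappa_C(c)$ are represented by the element $t\mapsto h(c)\otimes e_t$ of $\KL$.

By Lemma~\ref{lem:sub}, the left-hand side is therefore a natural transformation $K_i(C)\to F_i(C\otimes\bar A)$. Both functors factor through $KK$, so the formula follows from the Yoneda lemma.
\end{proof}

The next proposition is the main step. It shows that every element of $F_i(B)$ is obtained from $\mathbf 1_i$ by a zigzag through its own asymptotic morphism.

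\begin{proposition}\label{prop:key}
Let $\sigma$, $C$, $\varphi$, $z$ and $z_0$ be as in the definition of $\beta$. There is $\tilde z\in F_i(Z_\varphi)$ such that
\[
q_*\tilde z=(z_0\otimes1_{\bar A})_*\mathbf 1_i\qquad\text{and}\qquad[\E_\sigma]_*\ev_*\tilde z=\cl z.
\]
\end{proposition}

\begin{proof}
Regard $Z=Z_\varphi$ as a module over itself, so that $K(Z)=Z$ and $L(Z)=M(Z)$. For a function $d$ on $T$, let $d^t$ denote the function $s\mapsto d_{\max(s,t)}$. For $a\in A$, $f\in C$ and $t\in T$, define
\[
\rho(a)=(1\otimes\bar a,\ \sigma(a)),\qquad \tilde f_t=(f\otimes1,\ f^t).
\]
These pairs are multipliers of $Z$, by the formula for $\varphi$ and because $f^t$ agrees with $f$ on $[t,\infty)$. So $\rho$ is a representation of $A$ over $Z$.

The function $\tilde f$ is bounded and uniformly continuous because $f$ is. It is $G$-continuous because $g(\tilde f_t)-\tilde f_t=(0,(g(f)-f)^t)$. We have
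\[
\rho(a)\tilde f_t=(f\otimes\bar a,\ \sigma(a)f^t)\in Z.
\]
Each of $[\tilde f_t,\rho(a)]$, $\rho(a)(g(\tilde f_t)-\tilde f_t)$ and $\rho(j)\tilde f_t$ has the form $(0,d^t)$ with $d\in C_0(T,K(\E_\sigma))$. Such an element lies in $Z$, and its norm $\sup_{s\ge t}\|d_s\|$ tends to zero. Thus $f\mapsto\tilde f$ is a $*$-homomorphism $\nu\colon C\to\CL(\rho;J)$. Put $\tilde z=\cl{\nu_*z_0}$.

Pushing forward along $q$ turns $\rho$ into $\lambda_C$ and $\nu$ into $\kappa_C$, so the first equation follows from Lemma~\ref{lem:const}. Pushing forward along $\ev$ and then along $\E_\sigma$ turns $\rho$ into $\sigma$ and $\tilde f_t$ into $(f^t)_0=f_t$. The second equation now follows from Proposition~\ref{prop:KKfunctor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
If $\beta$ is always bijective, then $F_i$ is half-exact because $E^G$ is. Conversely, suppose that $F_i$ is half-exact. By Lemma~\ref{lem:univ} it is a functor on $E^G$, and $\beta$ is natural on $E^G$. Define
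\[
\gamma\colon E^G_i(\bar A,B)\to F_i(B),\qquad\gamma(x)=x_*\mathbf 1_i.
\]
By \eqref{eq:unit}, $\beta\gamma(x)=x\circ\beta(\mathbf 1_i)=x$. By Proposition~\ref{prop:key} and \eqref{eq:cyl},
\[
\gamma\beta(z)=[\E_\sigma]_*[\varphi]_*(z_0\otimes1_{\bar A})_*\mathbf 1_i=[\E_\sigma]_*[\varphi]_*q_*\tilde z=[\E_\sigma]_*\ev_*\tilde z=\cl z.
\]
So $\gamma$ is inverse to $\beta$.

Now let $J=0$, with no assumption of half-exactness. Both $\beta\circ\alpha$ and $\can$ are natural on $KK^G$. By the Yoneda lemma and \eqref{eq:unit}, they agree provided that $\alpha(\id_{S^i\otimes A})=\mathbf 1_i$.

For $i=0$, the identity is given by the cycle $(\lambda_{\mathbb C},0,0)$, whose second module is zero. Here $\hat u$ is an invariant coisometry commuting with $A$, and its kernel is the $0$-th summand. As a constant function it lies in $\DL$, and its index is $\mathbf 1_0$.

For $i=1$, the identity is given by $(\lambda_S,e)$, where $e$ is multiplication by $s$. As a constant function, $e$ lies in $\DL(\lambda_S)$ and is a projection modulo $\CL(\lambda_S)$. The exponential map sends its class to $(\kappa_S)_*b_1$.
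\end{proof}

\section{Projective presentations}\label{sec:proj}

It remains to supply pairs $(A,J)$ for which $F_*$ is half-exact. Let $G$ act on $L^1(G)$ by left translation. Let $P_G$ be the universal $C^*$-algebra generated by the ranges of a sequence of linear contractions $y_n\colon L^1(G)\to P_G$. It is separable, and $g(y_n(\xi))=y_n(g\xi)$ defines a continuous action on it. Scaling the generators shows that $P_G$ is equivariantly contractible.

We need the lifting theorem of Ando and of Choi and Effros \cite[Theorem II.2.1]{HWW}. In the form we use, it says that a linear contraction from a separable Banach space with the metric approximation property into a quotient $R/I$ of a $C^*$-algebra lifts to a linear contraction into $R$. It applies to $L^1(G)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
Let $(a_n)$ be dense in the unit ball of a $G$-algebra $D$. Then $y_n(\xi)\mapsto\int_G\xi(g)g(a_n)\,dg$ defines a surjection $P_G\to D$.

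For projectivity, let $R$ be any $C^*$-algebra with a continuous $G$-action, and let $I$ be an invariant ideal. It suffices to lift an equivariant linear contraction $\ell\colon L^1(G)\to R/I$ to an equivariant linear contraction into $R$. Let $\ell'$ be any contractive linear lift. Choose $\chi\ge0$ in $C_c(G)$ with $\int\chi(g^{-1})\,dg=1$, so that $\int(g\chi)(r)\,dg=1$ for every $r\in G$. Put
\[
\ell''(\xi)=\int_Gg\big(\ell'(\chi\cdot g^{-1}\xi)\big)\,dg,
\]
where the dot is the pointwise product. The integrand is continuous, and
\[
\int_G\|\chi\cdot g^{-1}\xi\|_1\,dg=\int_G\|(g\chi)\cdot\xi\|_1\,dg=\|\xi\|_1.
\]
So $\ell''$ is a well-defined contraction. It is equivariant by left invariance of Haar measure. The image of $\ell''(\xi)$ in $R/I$ is $\int\ell((g\chi)\cdot\xi)\,dg=\ell(\xi)$.
\end{proof}

With a larger set of generators, the same proof shows that non-separable $G$-$C^*$-algebras are also quotients of projective ones.

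Projectivity lifts a representation of $A$, but it does not lift the $G$-action on the underlying module. The next two lemmas deal with this. The first says that modules of a special form do lift, and the second moves every class onto such a module. From now on $H=L^2(G)$, with the left regular representation.

\begin{lemma}\label{lem:lift}
Let $A$ be projective and let $I\subset B$ be an ideal. Let $\tau$ be a representation of $A$ over $B/I$ on a module of the form $\E\otimes H$. Then $\tau$ is a direct summand of $\dot\rho$ for some representation $\rho$ over $B$.
\end{lemma}

\begin{proof}
Kasparov's stabilization theorem \cite{Kas80} gives an adjointable isometry $w\colon\E\to\ell^2\otimes B/I$, not necessarily equivariant. Put $\mathcal M=\ell^2\otimes B\otimes H$. As in \cite{MP}, the formula $(W\xi)(g)=g(w)\xi(g)$ defines an equivariant adjointable isometry $W\colon\E\otimes H\to\dot{\mathcal M}$.

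The map $L(\mathcal M)\to L(\dot{\mathcal M})$ is surjective by the noncommutative Tietze theorem. It remains surjective on the subalgebras of $G$-continuous elements, since averaging lifts against functions in $C_c(G)$ shows that its range there is dense. By projectivity, $W\tau(\cdot)W^*$ lifts to a representation $\rho$ on $\mathcal M$.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $A$ be projective and let $A/J\cong D\otimes K(H)$. There is a $*$-homomorphism $\theta\colon A\to A\otimes K(H)$ with the following property. For a representation $\sigma$ over any $B$, put $\sigma^\theta=(\sigma\otimes\id)\circ\theta$, acting on $\E_\sigma\otimes H$. Then $f\mapsto f\otimes1$ induces a $*$-homomorphism
\[
\Theta\colon\QL(\sigma;J)\to\QL(\sigma^\theta;J),
\]
and $\cl{\Theta_*z}=\cl z$ for all $z\in K_*(\QL(\sigma;J))$.
\end{lemma}

\begin{proof}
Choose a unit vector $\zeta\in H$. The formula $(V\xi)(g,h)=\xi(g)\zeta(g^{-1}h)$ defines an equivariant isometry $V\colon H\to H\otimes H$. Let $H^+=\mathbb C\oplus H$, and let $p$ be the projection onto $\mathbb C$. Consider the equivariant isometries
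\[
V_s\colon H\to H\oplus(H\otimes H)=H\otimes H^+,\qquad V_s\xi=(1-s)^{1/2}\xi\oplus s^{1/2}V\xi,
\]
for $0\le s\le1$. Put
\[
Y=\{y\in C([0,1],K(H^+)):\ y(0)\in\mathbb Cp,\ y(1)\in K(H)\}.
\]
The maps $\id_D\otimes\Ad_{V_s}$ define a $*$-homomorphism $\bar\vartheta\colon\bar A\to\bar A\otimes Y$ with $\bar\vartheta(\bar a)(0)=\bar a\otimes p$.

The natural map
\[
A\otimes Y\to\{(a,\bar y)\in A\oplus(\bar A\otimes Y):\ \bar y(0)=\bar a\otimes p\}
\]
is surjective, because any lift of $\bar y$ can be corrected by an element of $J\otimes(1-s)p$. By projectivity, $a\mapsto(a,\bar\vartheta(\bar a))$ lifts to a $*$-homomorphism $\vartheta\colon A\to A\otimes Y$. It satisfies
\[
\vartheta(a)(0)=a\otimes p,\qquad\vartheta(J)\subset J\otimes Y.
\]
Put $\theta(a)=\vartheta(a)(1)$.

Now $\sigma^\vartheta=(\sigma\otimes\id)\circ\vartheta$ is a representation on the module $C([0,1],\E_\sigma\otimes H^+)$ over $C([0,1],B)$. The map $f\mapsto f\otimes1$ sends $\CL(\sigma;J)$ into $\CL(\sigma^\vartheta;J)$ and $\IL(\sigma)$ into $\IL(\sigma^\vartheta)$. Indeed, the required conditions hold against the elementary tensors $\sigma(a)\otimes y$ and $\sigma(j)\otimes y$, since $y$ has compact values. They therefore hold against $\vartheta(A)$ and $\vartheta(J)$.

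At $s=0$ the representation $\sigma^\vartheta$ becomes $\sigma\oplus0$, and $f\otimes1$ becomes $f\oplus0$ modulo $\IL$. At $s=1$ it becomes $0\oplus\sigma^\theta$, and $f\otimes1$ becomes $0\oplus(f\otimes1_H)$ modulo $\IL$. Homotopy invariance of $F_*$ gives $\cl z=\cl{\Theta_*z}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
By part (b), we must show that
\[
F_i(I)\to F_i(B)\to F_i(B/I)
\]
is exact for every ideal $I\subset B$. The composition is zero. If $\pi$ is absorbing over $B$ and $\dot\pi$ is absorbing over $B/I$, then exactness follows from Lemma~\ref{lem:exact}. We verify this condition in the first two cases.

(i) Let $\tau$ be a representation over $B/I$. After adding a zero representation, we may assume that it acts on $\ell^2\otimes B/I$. It lifts to a completely positive contraction $A\to L(\ell^2\otimes B)$. By Kasparov's Stinespring theorem \cite[Theorem 3]{Kas80}, this lift is a corner of a representation $\rho$ over $B$. The corresponding corner $\tau$ of $\dot\rho$ is multiplicative, and hence a direct summand. So $\tau\preccurlyeq\dot\rho\preccurlyeq\dot\pi$.

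(ii) Since $H$ has almost invariant vectors, any $\tau$ over $B/I$ is weakly contained in $\tau\otimes1_H$. Lemmas~\ref{lem:voi} and~\ref{lem:lift} give $\tau\preccurlyeq(\tau\otimes1_H)^\infty\preccurlyeq\dot\rho^\infty\preccurlyeq\dot\pi$ for some $\rho$ over $B$.

(iii) Let $z\in K_i(\QL(\pi;J))$ map to zero in $F_i(B/I)$. By \eqref{eq:zero}, there is a representation $\tau$ over $B/I$ such that $z$ maps to zero in $K_i(\QL(\dot\pi\oplus\tau;J))$. The construction in Lemma~\ref{lem:reg} commutes with direct sums and with passage to $B/I$. Hence $\Theta_*z$ maps to zero in $K_i(\QL(\dot\pi^\theta\oplus\tau^\theta;J))$.

By Lemma~\ref{lem:lift}, $\tau^\theta$ is a direct summand of some $\dot\rho$. The image of $\Theta_*z$ in $K_i(\QL(\pi^\theta\oplus\rho;J))$ therefore maps to zero in $K_i(\QL(\dot\pi^\theta\oplus\dot\rho;J))$. By Lemma~\ref{lem:exact}, the class $\cl z=\cl{\Theta_*z}$ comes from $F_i(I)$.
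\end{proof}

We finish with the consequences announced in the introduction.

\begin{corollary}\label{cor:adjoint}
Let $D$ be a $G$-algebra, and let $J_D$ be the kernel of a surjection $P_G\to D\otimes K(L^2(G))$. For every $G$-algebra $B$ and every absorbing representation $\pi$ of $P_G$ over $B$, there are isomorphisms
\[
E^G_i(D,B)\cong K_i(\CL(\pi;J_D))\cong KK^G_{i+1}(J_D,B),
\]
natural in $B$. The comparison functor $KK^G\to E^G$ has a fully faithful left adjoint, given on objects by $D\mapsto S\otimes J_D$.
\end{corollary}

\begin{proof}
The first isomorphism follows from Theorem~\ref{thm:main}(c)(iii) and the stability of $E^G$. The second is the boundary map in Theorem~\ref{thm:main}(a), which is bijective because $P_G$ is contractible.

It follows that $KK^G_*(J_D,\,\cdot\,)$ is half-exact. Parts (a) and (b) of Theorem~\ref{thm:main}, for the pair $(J_D,0)$, then show that
\[
\can\colon KK^G(S\otimes J_D,B)\to E^G(S\otimes J_D,B)
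\]
is bijective for all $B$. Since $P_G$ is contractible, exactness, stability and Bott periodicity give an isomorphism $D\to S\otimes J_D$ in $E^G$. We obtain bijections $KK^G(S\otimes J_D,B)\cong E^G(D,B)$, natural for $B$ in $KK^G$, and these define a left adjoint. Its unit is the isomorphism $D\to S\otimes J_D$, so it is fully faithful.
\end{proof}

For trivial $G$, the existence of the adjoint can also be deduced from two standard facts: the lifting property passes to ideals, and $KK$ agrees with $E$ when the first variable has the lifting property.

\end{document}
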